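\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dev}{\mathfrak{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dop}{\mathcal{D}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Non}{\mathcal{N}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability, scattering and large data]{Stability, scattering and large data for expanding solutions to the Lorentzian constant-positive-mean-curvature flow}
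\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L72, 35B35, 35B40, 35B44, 53C50, 58J45}

\begin{abstract}
We consider the Cauchy problem for time-like hypersurfaces of $\R^{1,d+1}$, $d\geq1$, with constant positive mean curvature and compact spatial sections. Wong proved that the spherically symmetric expanding solutions are future stable. We remove both the symmetry of the background and the smallness of the data. (i) Every future global solution whose shape operator is eventually within a dimensional constant of that of de Sitter space is future stable. The perturbation of the curvature needs only more than $d/2$ derivatives in $L^2$. (ii) Near infinity these solutions are in bijection with arbitrary pairs of smooth functions on $\Sph^d$. (iii) Every strictly convex hypersurface, with any initial velocity, generates such a solution once it is sufficiently dilated or given a sufficiently large outward rapidity. In the same limits every non-convex hypersurface develops a curvature singularity, asymptotically at its first focal time.
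\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This paper concerns time-like hypersurfaces $M$ of Minkowski space $\R^{1,d+1}$, $d\ge1$, whose mean curvature is a constant $H>0$. They describe a relativistic membrane driven by a constant pressure, for instance the thin wall of a vacuum bubble.

We take $M$ to be swept out by closed, connected, immersed hypersurfaces $\Sigma_t$ of $\R^{d+1}$, with position vector $X$, unit normal $n$ and shape operator $A=\dd n$. When $d=1$ we assume that $n$ has degree $\pm1$, as it does if one slice is embedded. We write the normal speed as $V=\tanh\theta$ and call $\theta$ the \emph{rapidity}. Let $D_t$ be the time derivative along normal trajectories and $\grad$ the gradient on $\Sigma_t$.

The unit normal of $M$ is $(\sinh\theta,\cosh\theta\,n)$. In an orthonormal frame adapted to the slices, its differential has spatial block $\cosh\theta\,A$, mixed components $\pm\grad\theta$, and temporal component $\cosh\theta\,D_t\theta$. The equations of motion are therefore
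\begin{equation}\label{eq:flow}
D_tX=Vn,\qquad D_tn=-\grad V,\qquad D_t\theta=H\sech\theta-\tr A .
\end{equation}
Cauchy data consist of one slice and its rapidity. Dilating $M$ by a factor $R$ divides $H$ by $R$, and in the statements of the theorems we normalise $H=d+1$. De Sitter space $|X|=\sqrt{1+t^2}$ is then a solution, with shape operator the identity. We measure the deviation from it by
\begin{equation}\label{eq:dev}
\dev(t)=\sup_{\Sigma_t}\big(|\cosh\theta\,A-\Id|+|\grad\theta|\big).
\end{equation}

\begin{rmk}\label{rmk:local}
We use the classical local theory in the following form; see \cite{Kato} and \cite[Chapter 16]{Taylor}. Write the slices as graphs of a function $v$ over smooth reference hypersurfaces. Then \eqref{eq:flow} is a quasilinear wave equation for $v$, for which the level sets of $t$ are space-like. Let $N>d/2+1$ be an integer. Data $(v,\partial_tv)\in H^{N+1}\times H^N$ have a unique local solution in both time directions, continuous with values in that space. On compact intervals of existence it depends continuously on the data. It can be continued, keeping any higher Sobolev regularity, as long as $(v,\partial_tv)$ is bounded in $C^2\times C^1$, the graph coordinates remain non-degenerate, and $\theta$ is bounded. Energy estimates at this regularity are justified by approximating the data.
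\end{rmk}

\subsection{Some known results}

For $H=0$, hyperplanes are stable \cite{Brendle,Lindblad}, while closed curves in the plane always become singular \cite{NT}. For $H>0$ compact slices can expand forever. Non-spherical perturbations of expanding bubbles were studied in the physics literature in \cite{AFW,GV}.

The closest earlier work, and to our knowledge the strongest on the stability problem in general dimension, is that of Wong \cite{Wong}. He classified the spherically symmetric solutions. His main theorem \cite[Theorems 1.4 and 9.1]{Wong} states that small perturbations of the expanding ones are future global and converge, locally in space, to translates of de Sitter space. He showed that the translation must be allowed to depend on the direction, and that this dependence is Lipschitz. Smallness is required of more than $d+3$ derivatives of the curvature in $L^2$. The theorem suggests three questions.

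\begin{quest}\label{q:stable}
Is every solution with de Sitter asymptotics stable, whether or not it is close to a spherically symmetric one?
\end{quest}

\begin{quest}\label{q:scatter}
Which direction-dependent translations occur, and what further information at infinity determines the solution?
\end{quest}

\begin{quest}\label{q:large}
A round sphere expands forever if it is large enough or fast enough. Which other shapes have this property?
\end{quest}

Question \ref{q:scatter} has well-studied analogues for linear waves on asymptotically de Sitter spaces \cite{Vasy} and for the Einstein equations \cite{Friedrich,Cicortas,Leimbacher}. Question \ref{q:large} has an analogue in gas dynamics, where Grassin and Serre \cite{GS,Grassin} obtained global solutions with small sound speed and an expanding velocity field. The relation between membranes and gases goes back to Bordemann and Hoppe \cite{BH}.

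\subsection{Main results and outline of paper}

Our first theorem answers Question \ref{q:stable}. Its hypothesis involves no symmetry, no rate of convergence, and no derivatives of the curvature.

\begin{thm}[Asymptotics and stability]\label{thm:stable}
There is $\epsilon_d>0$, depending only on $d$, such that the following holds for every smooth solution on $[t_0,\infty)$ with $\limsup_{t\to\infty}\dev(t)<\epsilon_d$.
\begin{enumerate}
\item We have $\dev(t)=O(1/t)$. For large $t$ the slices are radial graphs $\Sigma_t=\{f(t,x)x:x\in\Sph^d\}$. There are $u,\mu\in C^\infty(\Sph^d)$ such that, in every $C^k(\Sph^d)$,
\begin{equation}\label{eq:expansion}
f=t+u+\sum_{j=1}^{d+1}\frac{u_j}{t^j}+\frac{u_{\log}\log t+\mu}{t^{d+2}}+O\Big(\frac{\log t}{t^{d+3}}\Big).
\end{equation}
The functions $u_j$ and $u_{\log}$ are universal differential expressions in $u$. For example, $u_1=\frac12(1-|\dd u|^2)$.

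\item There is $T\geq t_0$ such that, for every integer $N>d/2+1$ and every $\varepsilon>0$, the following holds for some $\delta>0$. If $\|\psi\|_{H^{N+1}}+\|\vartheta\|_{H^N}<\delta$, then the solution with data $(X+\psi n,\theta+\vartheta)$ at $t_0$ is future global and has $\tilde\dev(t)=O(1/t)$. For $t\geq T$ it is a radial graph, and
\[
\sup_{t\ge T}\big(\|\tilde f-f\|_{H^{N+1}(\Sph^d)}+\|\tilde\theta-\theta\|_{H^N(\Sph^d)}\big)\le\varepsilon .
\]
Moreover $\tilde f-t$ converges in $H^N$ to a function $\tilde u$ with $\|\tilde u-u\|_{H^{N+1}}\le\varepsilon$.
\end{enumerate}
\end{thm}

We call the solutions in Theorem \ref{thm:stable} \emph{asymptotically de Sitter}. By part (2), their data form an open set.

For a spherically symmetric solution $f^d\cosh\theta-f^{d+1}$ is constant, so $f\to\infty$ implies $\dev\to0$. Thus Theorem \ref{thm:stable} applies to all the backgrounds of \cite{Wong}, and for them it lowers the number of derivatives of curvature from more than $d+3$ to more than $d/2$. The next theorem, which answers Question \ref{q:scatter}, identifies all the backgrounds to which it applies.

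\begin{thm}[Scattering]\label{thm:scatter}
For every pair $u,\mu\in C^\infty(\Sph^d)$ there is an asymptotically de Sitter solution, defined on some interval $[t_0,\infty)$, which satisfies \eqref{eq:expansion}. Any two such solutions coincide for large $t$.
\end{thm}

The third theorem produces these solutions from large Cauchy data.

\begin{thm}[Large data]\label{thm:large}
Let $\Sigma\subset\R^{d+1}$ be a smooth, closed, connected, embedded hypersurface with its outward normal, and let $\theta_0\in C^\infty(\Sigma)$. Let $\kappa$ be the minimum over $\Sigma$ of the principal curvatures. For $R\ge1$ and $\Theta\ge0$, consider the maximal smooth solution with $\Sigma_0=R\Sigma$ and initial rapidity $\theta_0(x)+\Theta$ at the point $Rx$. The following holds whenever $Re^\Theta$ is sufficiently large.
\begin{enumerate}
\item If $\kappa>0$, the solution is future global and asymptotically de Sitter. In particular it is stable.
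\item If $\kappa<0$, the solution has a finite life span $T$, and the least principal curvature of $\Sigma_t$ tends to $-\infty$ as $t\nearrow T$. Moreover $T/R\to1/|\kappa|$ as $Re^\Theta\to\infty$.
\end{enumerate}
\end{thm}

For example, every sufficiently large dilate of a strictly convex body, however eccentric, expands forever when released from rest. The theorem answers Question \ref{q:large} for an open and dense set of shapes. We do not decide the borderline case $\kappa=0$. Such a hypersurface is, however, a smooth limit of hypersurfaces with $\kappa<0$. Hence $\{\kappa>0\}$ is the largest open set of shapes on which conclusion (1) holds.

In Section \ref{sec:gauge} we write the solution as a graph over the parallel hypersurfaces of $\Sigma$, with weights adapted to $H$ and $\Theta$. The equations become a symmetrisable hyperbolic system with a linear damping term whose coefficient depends only on time. Section \ref{sec:energy} gives the energy estimates. Theorems \ref{thm:stable} and \ref{thm:scatter} are proved in Sections \ref{sec:stable} and \ref{sec:scatter}. There the system is Fuchsian in $1/t$, and we follow the approach to such systems in \cite{BOO} (towards the singular time) and \cite{ABIL} (away from it), proving directly what we need.

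Theorem \ref{thm:large} is proved in Sections \ref{sec:convex} and \ref{sec:nonconvex}. In both parts the high order energies may be large, but only by a power that is independent of the number of derivatives. Interpolation then recovers the low order bounds. The singular case uses Alinhac's good unknown \cite{Alinhac}. Allowing the top order energies to blow up in coordinates that follow the characteristics is an idea from Christodoulou's work on shocks \cite{Christodoulou}.

\subsection{Notations}

Norms are taken over a fixed closed $d$-manifold with connection $\nabla$. We use the Moser inequalities \cite[Chapter 13]{Taylor}: for $k\le K$,
\begin{gather*}
\|h_1h_2\|_{H^K}\lesssim\|h_1\|_\infty\|h_2\|_{H^K}+\|h_1\|_{H^K}\|h_2\|_\infty,\\
\|[\nabla^k,h_1]\nabla h_2\|_{L^2}\lesssim\|h_1\|_{C^1}\|h_2\|_{H^K}+\|h_1\|_{H^K}\|h_2\|_{C^1},
\end{gather*}
and $\|F(x,h)\|_{H^K}\lesssim1+\|h\|_{H^K}$ when $h$ ranges in a fixed compact subset of the domain of a smooth function $F$. We also use the interpolation inequality
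\begin{equation}\label{eq:interp}
\|h\|_{C^k}\lesssim_K\|h\|_\infty^{1-\frac{k}{K-d}}\,\|h\|_{H^K}^{\frac{k}{K-d}},\qquad K>k+d .
\end{equation}

\section{Parallel-hypersurface gauge}\label{sec:gauge}

In this section $H\ge d+1$ and $\Theta\ge0$ are parameters. Fix a smooth closed hypersurface $\Sigma$ with normal $n_0$, shape operator $A_0$ and Levi-Civita connection $\nabla$. Its metric is used for all norms and to identify vectors with covectors. The time interval $\mathcal I$ is either $[0,\infty)$, in which case we assume $A_0>0$, or a compact interval $[0,t_1]$ on which $\Id+tA_0>0$.

We parametrise $\Sigma_t$ by $X=x+(t-v(t,x))n_0(x)$, and set
\[
q=\dd v,\qquad L=\Id+(t-v)A_0,\qquad \omega=(1+|L^{-1}q|^2)^{1/2}.
\]
Since $\dd X=L-n_0\otimes q$, the induced metric is $g=L^2+q\otimes q$, and
\begin{equation}\label{eq:graph}
n=\frac{n_0+L^{-1}q}{\omega},\qquad \partial_tv=1-V\omega,\qquad D_t=\partial_t+\frac V\omega\nabla_{L^{-2}q}.
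\end{equation}
We let the last formula define $D_t$ on tensors as well. Differentiating $\dd X$ once more gives the second fundamental form $gA$:
\begin{equation}\label{eq:sff}
\omega\,gA=\nabla q+A_0L+q\otimes A_0L^{-1}q+A_0L^{-1}q\otimes q-(t-v)\langle\nabla A_0,L^{-1}q\rangle .
\end{equation}

Define the time weights
\begin{equation}\label{eq:weights}
z=\frac1{1+t},\quad \frac1\Gamma=\frac H{d+1}+\Big(e^\Theta-\frac H{d+1}\Big)z^{d+1},\quad \sigma=z\Gamma,\quad\lambda=z^2\Gamma .
\end{equation}
Then $0<\sigma\le\Gamma\le1$ and $\sigma'=\sigma(zd-H\sigma)$. Thus $1/\sigma$ solves the equation that $e^\theta/2$ would satisfy if $V$ were $1$ and $A$ were $z\,\Id$. Our unknown is
\[
U=(\phi,w,b-1),\qquad\text{where}\quad \phi=v/\Gamma,\quad w=\dd\phi,\quad b=\tfrac12\sigma e^\theta .
\]
We also put
\begin{gather*}
\xi=2e^{-\theta}=\frac\sigma b,\qquad \chi=\frac4{4+\xi^2}=\frac{1+V}2,\\
\hat L=zL=z\,\Id+(1-z-zv)A_0,\qquad \hat g=z^2g=\hat L^2+zq\otimes zq .
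\end{gather*}
Note that $\sech\theta=\xi\chi$, $zv=\sigma\phi$ and $zq=\sigma w$.

Choose $\eta\in(0,1]$ so that $\hat L$ is uniformly positive when $t\in\mathcal I$ and $|zv|\le\eta$. Given $b_*\geq 2$, we call a solution \emph{admissible} if
\[
|zv|\le\eta,\qquad|zq|\le1,\qquad b_*^{-1}\le b\le b_* .
\]
A \emph{slow coefficient} is a tensor that is a fixed function of $(x,z,zv,zq,\xi)$, independent of $H$ and $\Theta$, and smooth on the closure of the admissible range. Examples are $\omega$, $\chi$, $V$, $\hat L^{-1}$ and $\hat g^{-1}$.

\begin{prop}\label{prop:system}
There are slow coefficients $K_0$, $K_1$ and $Q$, the first two independent of $\xi$, such that
\begin{equation}\label{eq:A}
A=z\,\Id+z^2K_0+\lambda\big(\omega^{-1}\hat g^{-1}\nabla w+K_1\cdot(\phi,w)\big),
\end{equation}
and such that for admissible solutions \eqref{eq:flow} is equivalent to $w=\dd\phi$ and
\begin{equation}\label{eq:system}
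\begin{aligned}
\partial_t\phi&=-\frac{\Gamma'}\Gamma\phi+\lambda F_0,\\
D_tw+\lambda a\,\dd b&=-\frac{\Gamma'}\Gamma w+\lambda Q(w,w),\\
D_tb+\lambda G^{ij}\nabla_iw_j&=-H\sigma(b-1)-\frac{H\sigma^3\chi}{4b^2}-b\tr\big(z^2K_0+\lambda K_1\cdot(\phi,w)\big).
\end{aligned}
\end{equation}
Here $D_t=\partial_t+\lambda\nabla_B$, and
\[
B=\frac V\omega\hat L^{-2}w,\quad a=\frac{\omega\chi^2}{b^3},\quad G=\frac b\omega\,\hat g^{-1},\quad F_0=\frac\chi{2b^2}-\frac{V}{1+\omega}|\hat L^{-1}w|^2 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:sff}, $A=z^2\omega^{-1}\hat g^{-1}\nabla q+z\mathcal K$, where $\mathcal K$ is a smooth function of $(x,z,zv,zq)$. When $zv=0$ and $zq=0$ we have $\mathcal K=A_0\hat L^{-1}=\Id+z(A_0-\Id)\hat L^{-1}$. Taylor's formula in $(zv,zq)$ gives \eqref{eq:A}.

The first equation of \eqref{eq:system} is $\partial_tv=(1-V)-V(\omega-1)$, since $1-V=\xi^2\chi/2$ and $\sigma^2=\lambda\Gamma$.

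The second is its differential, $\partial_tq=-\omega\,\dd V-V\dd\omega$. Here $\dd V=\chi^2\sigma^2b^{-3}\dd b$. By the symmetry of $\nabla q$,
\[
\omega\,\dd\omega=\nabla_{L^{-2}q}\,q+\tfrac12z^2\big\langle\nabla(\hat L^{-2})q,q\big\rangle ,
\]
and $\nabla\hat L=(1-z-zv)\nabla A_0-zq\otimes A_0$ is a slow coefficient.

Finally, the last equation of \eqref{eq:flow} and the equation for $\sigma$ give
\begin{equation}\label{eq:b}
D_tb=H\sigma(\chi-b)-\varrho\,b,\qquad \varrho=\tr A-zd .
\end{equation}
Substituting \eqref{eq:A} and $1-\chi=\sigma^2\chi/(4b^2)$ yields the third equation.
\end{proof}

Put $\Pi=1+\|U\|_{C^1}$. From \eqref{eq:A}, $\cosh\theta=b/(\sigma\chi)$ and $\dd\theta=\dd b/b$ we obtain
\begin{equation}\label{eq:devbound}
\cosh\theta\,A=\frac{b}{\Gamma\chi}\big(\Id+O(z\Pi)\big),\qquad|\grad\theta|\lesssim z\Pi .
\end{equation}

\subsection{The round gauge}\label{sec:round}

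Take $\Sigma=\Sph^d$, $H=d+1$, $\Theta=0$, $\eta=\frac12$ and $b_*=2$. Then $\Gamma=1$, $\sigma=z$ and $\phi=v$. We translate time by one unit, so that $z=1/t$ and the slices are the radial graphs of $f=t-v$. Write $\beta=b-1$, and let $P$ be the projection of $U=(v,w,\beta)$ onto its last component. As $\partial_t=-z^2\partial_z$, the system \eqref{eq:system} becomes
\begin{equation}\label{eq:fuchs}
\partial_zU=\frac{d+1}zPU+\mathcal A^i(x,z,U)\nabla_iU+\mathcal B(x,z,U),
\end{equation}
with coefficients that are smooth up to $z=0$. By \eqref{eq:system} and \eqref{eq:devbound},
\begin{equation}\label{eq:roundbounds}
D_t\beta=-\frac{d+1}t\beta+O\Big(\frac{\Pi}{t^2}\Big),\qquad \dev(t)\lesssim\|\beta\|_\infty+\frac\Pi t .
\end{equation}

\section{Energy estimates}\label{sec:energy}

\subsection{The fundamental estimate}

Let $\G=G/a$, which is uniformly positive definite for admissible solutions. For a triple $Y=(Y_1,Y_2,Y_3)$ of the same type as $U$, define
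\[
[Y]_K^2=\sum_{k\le K}\int_\Sigma|\nabla^kY_1|^2+\G^{ij}\big\langle\nabla^k(Y_2)_i,\nabla^k(Y_2)_j\big\rangle+|\nabla^kY_3|^2 .
\]
Then $[Y]_K\approx\|Y\|_{H^K}$. Set $\E_K=(1+[U]_K^2)^{1/2}$.

\begin{prop}\label{prop:tame}
Let $K>d/2+1$. Every smooth admissible solution satisfies
\begin{equation}\label{eq:tame}
\frac{\dd\E_K}{\dd t}\le\Big[\Big(-\frac{\Gamma'}\Gamma\Big)_++C_K\,\mathfrak m\Big]\E_K,\qquad
\mathfrak m=\lambda\Pi+z^2+H\sigma^3+H\sigma\|b-1\|_\infty .
\end{equation}
The constant $C_K$ depends on $K,\Sigma,\mathcal I,b_*$, but not on $H$ or $\Theta$.
\end{prop}

It is important that $\mathfrak m$ is linear in $\Pi$, although $\phi$ and $w$ are not assumed to be uniformly bounded.

\begin{proof}
A slow coefficient $c$ depends on $U$ only through $(\sigma\phi,\sigma w,\sigma/b)$. Hence
\[
\|c\|_\infty\lesssim1,\qquad\|c\|_{C^1}\lesssim1+\sigma\Pi,\qquad\|c\|_{H^K}\lesssim1+\sigma\E_K .
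\]
We also have $\sigma\|(\phi,w)\|_\infty\lesssim1$ and $\|(\phi,w)\|_\infty\lesssim\min(\Pi,\E_K)$. It follows that $c\cdot(\phi,w)$ has $C^1$ norm $O(\Pi)$ and $H^K$ norm $O(\E_K)$. This applies to $B$, and the same two bounds hold for $a$ and $G$. Consequently $F_0$, $Q(w,w)$ and $bK_1\cdot(\phi,w)$ have $H^K$ norm $O(\Pi\E_K)$.

Apply $\nabla^k$, $k\le K$, to \eqref{eq:system}, and write $(Y_1,Y_2,Y_3)=\nabla^kU$. By the Moser inequalities,
\begin{align*}
\partial_tY_1&=-(\Gamma'/\Gamma)Y_1+\cdots,\\
D_tY_2+\lambda a\nabla Y_3&=-(\Gamma'/\Gamma)Y_2+\cdots,\\
D_tY_3+\lambda G^{ij}\nabla_i(Y_2)_j&=-H\sigma Y_3+\cdots,
\end{align*}
where the omitted terms, including those from the curvature of $\Sigma$, have $L^2$ norm $O(\mathfrak m\E_K)$. Pair the equations with $Y_1$, $\G Y_2$ and $Y_3$, and integrate.

Since $a\G=G$, the two coupling terms add up to $\lambda G^{ij}\nabla_i\langle Y_3,(Y_2)_j\rangle$. After an integration by parts they contribute $O(\lambda\Pi\E_K^2)$. The term $-H\sigma|Y_3|^2$ has a good sign. The time derivatives and transport terms give the derivative of the energy, with errors controlled by $\lambda|\nabla B|+|D_t\G|$. So it remains to show that
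\begin{equation}\label{eq:DG}
|D_t\G|\lesssim\mathfrak m .
\end{equation}
The tensor $\G=b^4\omega^{-2}\chi^{-2}\hat g^{-1}$ is a smooth function of $(x,z,\sigma\phi,\sigma w,b,\sigma^2)$. The dependence on $x$ and $z$ contributes $O(\lambda|B|+z^2)$. The system gives $|D_tb|\lesssim\mathfrak m$. Since $\sigma'/\sigma-\Gamma'/\Gamma=-z$, it also gives
\[
|D_t(\sigma\phi)|+|D_t(\sigma w)|\lesssim\lambda\big(\Pi+\sigma|w|^2\big)\lesssim\lambda\Pi .
\]
Finally $|(\sigma^2)'|\lesssim\lambda+H\sigma^3$. This proves \eqref{eq:DG}.
\end{proof}

\subsection{Differences in the round gauge}

\begin{prop}\label{prop:diff}
Let $N>d/2+1$ and $z_0\le1$. Let $U^*=(v^*,w^*,\beta^*)$ be smooth and bounded in $H^{N+1}$ for $z\in(0,z_0]$, with $|zv^*|,|zw^*|,|\beta^*|\le\frac14$. Suppose that it solves \eqref{eq:fuchs} up to an error $\Rem$. Let $U$ be an $H^N$ solution on a subinterval, with
\[
\|U-U^*\|_\infty\le\tfrac14,\qquad\|U-U^*\|_{H^N}\le1,\qquad|\beta|\le C_1z .
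\]
Then $\mathcal W=[U-U^*]_N$, with $\G$ evaluated at $U$, satisfies
\begin{equation}\label{eq:diff}
-C\big(\mathcal W+\|\Rem\|_{H^N}\big)\le\frac{\dd\mathcal W}{\dd z}\le\frac{d+1}z\mathcal W+C\big(\mathcal W+\|\Rem\|_{H^N}\big).
\end{equation}
Here $C$ depends only on $d$, $N$, $C_1$ and the bound for $U^*$.
\end{prop}

\begin{proof}
The difference $Y=U-U^*$ solves
\[
\partial_zY=\frac{d+1}zPY+\mathcal A^i(x,z,U)\nabla_iY+\mathcal S,\qquad\|\mathcal S\|_{H^N}\lesssim\|Y\|_{H^N}+\|\Rem\|_{H^N}.
\]
Since $H^N\subset C^1$ and $U$ is bounded in $H^N$, the commutators with $\nabla^k$, $k\leq N$, are $O(\|Y\|_{H^N})$ in $L^2$. The bound on $\beta$ gives $\mathfrak m\lesssim z^2$, so $z^{-2}|D_t\G|\lesssim1$ by \eqref{eq:DG}. Integrating by parts as in Proposition \ref{prop:tame}, we find
\[
\frac12\frac{\dd}{\dd z}\mathcal W^2=\frac{d+1}z[PY]_N^2+O\big(\mathcal W^2+\mathcal W\|\Rem\|_{H^N}\big).
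\]
Both inequalities follow, because $0\le[PY]_N\le\mathcal W$.
\end{proof}

\section{Asymptotics and stability}\label{sec:stable}

In this section and the next, $H=d+1$ and we use the round gauge.

\subsection{Uniform bounds}

\begin{lem}\label{lem:gap}
If $\epsilon_d$ is small enough, a smooth future global solution with $\limsup\dev<\epsilon_d$ is an admissible radial graph for large $t$, and $U$ is bounded in every $H^K$.
\end{lem}

\begin{proof}
In this proof the constants in $O(\epsilon_d)$ depend only on $d$, and all statements are for large $t$. By \eqref{eq:flow},
\[
D_t\sinh\theta=d+1-\tr(\cosh\theta\,A)=1+O(\epsilon_d).
\]
Hence $\sinh\theta=t(1+O(\epsilon_d))$ and $tA=\Id+O(\epsilon_d)$. In particular $1-V$ and $|D_tn|=\sech^2\theta\,|\grad\theta|$ are $O(t^{-2})$. Integrating $D_t(X-tn)=(V-1)n-tD_tn$ gives
\[
X=tn+O(\log t).
\]
Thus $X\cdot n>0$, and $X/|X|$ is a covering map onto $\Sph^d$ which is homotopic to $n$. It is a diffeomorphism, because $\Sph^d$ is simply connected when $d\ge2$, and by our assumption on the degree when $d=1$.

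The slices are therefore radial graphs, with $v=O(\log t)$. The tangent of the angle between $X$ and $n$ is $|q|/f$, so $q=O(\log t)$ too. Also $\beta=O(\epsilon_d)$, so the solution is admissible. Now \eqref{eq:A} gives $|\nabla w|=O(\epsilon_d)t$, and the bound on $\grad\theta$ gives $|\nabla b|=O(\epsilon_d)t$. It follows that $\mathfrak m=O(\epsilon_d)/t$.

Apply Proposition \ref{prop:tame} with $K=\lfloor d/2\rfloor+2$. Its constant now depends only on $d$, so for small $\epsilon_d$ we get $\Pi\lesssim\E_K\lesssim t^{1/2}$. Then \eqref{eq:roundbounds} gives $\beta=O(t^{-1/2})$. Hence $\mathfrak m=O(t^{-3/2})$ is integrable, and Proposition \ref{prop:tame} bounds every $\E_K$.
\end{proof}

\subsection{The expansion}\label{sec:expansion}

Until the end of this subsection, and in Section \ref{sec:scatter}, $O(\cdot)$ denotes a bound in every $C^k(\Sph^d)$ as $z\to0$. Substituting $w=\dd v$ in \eqref{eq:fuchs} leaves
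\begin{equation}\label{eq:reduced}
\partial_zv=\Non_0[v,\beta],\qquad \Big(\partial_z-\frac{d+1}z\Big)\beta=\Non_1[v,\beta].
\end{equation}
Here $\Non_0,\Non_1$ are smooth functions of $(x,z,v,\nabla v,\nabla^2v,\beta,\nabla\beta)$, and
\begin{equation}\label{eq:N0}
\Non_0=-F_0=\tfrac12\big(|\dd v|^2-(1+\beta)^{-2}\big)\qquad\text{at }z=0 .
\end{equation}
Insert power series $\sum v_kz^k$ and $\sum\beta_kz^k$ in $\Non_i$, and let $[\Non_i]_j$ be the coefficient of $z^j$. It involves only the $v_k,\beta_k$ with $k\le j$. Given $u\in C^\infty(\Sph^d)$, we can therefore define recursively $v_0=-u$, $\beta_0=0$, and
\[
v_{j+1}=\frac{[\Non_0]_j}{j+1}\quad(0\le j\le d),\qquad\beta_{j+1}=\frac{[\Non_1]_j}{j-d}\quad(0\le j<d),\qquad\beta_{\log}=[\Non_1]_d .
\]
Given also $m\in C^\infty(\Sph^d)$, put $U^*_{u,m}=(v^*,\dd v^*,\beta^*)$, where
\begin{equation}\label{eq:approx}
v^*=\sum_{j=0}^{d+1}v_jz^j,\qquad\beta^*=\sum_{j=1}^d\beta_jz^j+z^{d+1}(\beta_{\log}\log z+m).
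\end{equation}
By construction this solves \eqref{eq:reduced} up to an error $O(z^{d+1}|\log z|)$. The same is true of \eqref{eq:fuchs}, since the equation for $w$ is the differential of the equation for $v$.

\begin{lem}\label{lem:expansion}
Let $U$ be an admissible solution which is bounded in every $H^K$ as $z\to0$. Then there are unique smooth $u,m$ such that
\begin{equation}\label{eq:match}
U=U^*_{u,m}+O(z^{d+2}|\log z|).
\end{equation}
Moreover \eqref{eq:expansion} holds with $\mu=-m/(d+2)+c[u]$, where $c[u]$ depends only on $u$.
\end{lem}

\begin{proof}
Suppose $(\partial_z-\frac{d+1}z)h=r$, so that $\partial_z(z^{-d-1}h)=z^{-d-1}r$. Integration shows the following.
\begin{itemize}
\item If $r=O(z^k)$ with $k<d$, then $h=O(z^{k+1})$.
\item If $r=O(z^d)$, then $h=O(z^{d+1}|\log z|)$.
\item If $r=O(z^{d+1}|\log z|)$, then $h=mz^{d+1}+O(z^{d+2}|\log z|)$ with $m$ smooth.
\end{itemize}
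The right sides of \eqref{eq:reduced} are $O(1)$. So $\beta=O(z)$, and $v=-u+O(z)$ for a smooth function $u$.

Suppose that $(v,\beta)=\sum_{j<k}(v_j,\beta_j)z^j+O(z^k)$ for some $1\le k\le d$. Then $\Non_i=\sum_{j<k}[\Non_i]_jz^j+O(z^k)$. Subtract $\sum_{j\le k}(v_j,\beta_j)z^j$ from $(v,\beta)$ and integrate \eqref{eq:reduced}. The difference is $O(z^{k+1})$ if $k<d$, and $O(z^{d+1}|\log z|)$ if $k=d$. By induction we reach
\[
\Non_i=\sum_{j\le d}[\Non_i]_jz^j+O(z^{d+1}|\log z|),
\]
and one more integration gives \eqref{eq:match}.

Finally, insert \eqref{eq:match} in $\Non_0$. By \eqref{eq:N0}, $\partial_\beta\Non_0=1$ at $z=\beta=0$. So, up to an error $O(z^{d+2}|\log z|)$, the function $m$ enters $\Non_0$ only through the term $mz^{d+1}$, and the only logarithmic term is $\beta_{\log}z^{d+1}\log z$. Integrating, and recalling that $f=t-v$, gives \eqref{eq:expansion}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

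Part (1) follows from Lemmas \ref{lem:gap} and \ref{lem:expansion} and from \eqref{eq:roundbounds}.

For part (2), choose $T=1/z_0$ so large that the background solution $U$ satisfies the conditions imposed on $U^*$ in Proposition \ref{prop:diff}, with $\Rem=0$. On $[t_0,T]$ write the perturbed slices as normal graphs over the background slices. By Remark \ref{rmk:local}, for small $\delta$ the perturbed solution exists up to time $T$, and its data at $T$ tend to those of the background in $H^{N+1}\times H^N$ as $\delta\to0$. Inversion of $H^{N+1}$ diffeomorphisms and composition with them are continuous in these spaces. So in the round gauge $\|(\tilde U-U)(z_0)\|_{H^N}\to0$ as $\delta\to0$.

Fix $\delta_0\leq1$ such that $\|Y\|_{H^N}\le\delta_0$ implies $\|Y\|_\infty\le\frac14$. Assume that $\|\tilde U-U\|_{H^N}\le\delta_0$ on $[z,z_0]$. Then $\tilde\Pi$ is bounded there. Integrating \eqref{eq:roundbounds} along normal trajectories gives $|\tilde\beta|\le C_1/t$, with $C_1$ independent of the interval and of $\delta$. The left inequality in \eqref{eq:diff} now yields
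\[
\|(\tilde U-U)(z)\|_{H^N}\lesssim\|(\tilde U-U)(z_0)\|_{H^N}.
\]
For small $\delta$ this improves the assumption. By continuity and Remark \ref{rmk:local}, the perturbed solution is global and the estimate holds on all of $(0,z_0]$.

Since $w=\dd v$ and $\tilde\theta-\theta=\log(\tilde b/b)$, this is the asserted bound. The decay of $\tilde\dev$ follows from \eqref{eq:roundbounds}. Finally $\partial_z\tilde v=-F_0$ is bounded in $H^N$, so $\tilde v$ converges in $H^N$. The $H^{N+1}$ bound passes to the limit by weak compactness. \qed

\begin{rmk}
This contains the spatially local convergence of \cite{Wong}, for the background and for the perturbed solution. Indeed $\partial_tf=1+O(t^{-2})$ and $|\nabla f|\lesssim1$. A causal curve $t\mapsto(t,f\,x(t))$ therefore satisfies $t^2|x'|^2\lesssim t^{-2}+|x'|$, so $x(t)=x_\infty+O(1/t)$. At angular distance $O(1/t)$ from $x_\infty$ we have $f=t+u(x_\infty)+O(1/t)$, as for a time translate of de Sitter space.

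The rate $\dev=O(1/t)$ is optimal. By \eqref{eq:sff}, the trace-free part of $t\cosh\theta\,A$ converges to that of $-\nabla^2u$, and by Theorem \ref{thm:scatter} the function $u$ is arbitrary.
\end{rmk}

\section{Scattering from infinity}\label{sec:scatter}

\begin{proof}[Proof of Theorem \ref{thm:scatter}]
By Lemma \ref{lem:expansion}, prescribing $(u,\mu)$ is the same as prescribing $(u,m)$.

\emph{Uniqueness.} Two asymptotically de Sitter solutions with the same $(u,m)$ differ by $O(z^{d+2}|\log z|)$. Apply Proposition \ref{prop:diff} to them near $z=0$. By the right inequality in \eqref{eq:diff}, the non-negative function $e^{-Cz}z^{-d-1}\mathcal W$ is non-increasing in $z$. It tends to zero as $z\to0$, so it vanishes.

\emph{Existence.} Let $U^*=U^*_{u,m}$, whose error is $\Rem=O(z^{d+1}|\log z|)$. Take $s_j\searrow0$, and let $U_j$ be the solution with $U_j(s_j)=U^*(s_j)$. Fix $N>d/2+1$. For small $z\geq s_j$, Proposition \ref{prop:diff} applies as long as $\|U_j-U^*\|_{H^N}\le z$, with constants independent of $j$. It gives
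\begin{equation}\label{eq:back}
\|(U_j-U^*)(z)\|_{H^N}\lesssim_N z^{d+1}\int_0^z|\log s|\,\dd s\lesssim z^{d+2}|\log z| .
\end{equation}
This improves the assumption for $z\le z_N$, where $z_N>0$ is independent of $j$. So $U_j$ exists on $[s_j,z_N]$ and satisfies \eqref{eq:back} there.

By the equation and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1$ on compact subsets of $(0,z_N]\times\Sph^d$. The limit is a solution $U$ with $w=\dd v$ which satisfies \eqref{eq:back}. For each $N'>N$ the same sequence satisfies \eqref{eq:back} in $H^{N'}$ up to $z_{N'}$, and hence so does $U$. By persistence of regularity, $U$ is smooth on $(0,z_N]$. Thus \eqref{eq:match} holds, and $\dev\to0$ by \eqref{eq:roundbounds}.
\end{proof}

\section{The case of large data: convex hypersurfaces}\label{sec:convex}

We turn to Theorem \ref{thm:large}. After dilating by $1/R$, the initial slice is $\Sigma$ and $H=(d+1)R$. In the gauge of Section \ref{sec:gauge} the data are $\phi=0$, $w=0$, $b=e^{\theta_0}/2$, whatever the values of $H$ and $\Theta$. Put
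\[
\Lambda=He^\Theta,\qquad p=\frac1{2d+2}.
\]
From now on constants may depend on $\Sigma$, $\theta_0$ and $\mathcal I$, but not on $H$ or $\Theta$.

\begin{lem}\label{lem:weights}
The function $\Gamma$ is monotone, $\Lambda^{-1}\le\Gamma\le1$, and
\[
\int_0^\infty H\sigma^3\,\dd t\lesssim1,\qquad\int_0^\infty\lambda\,\dd t+\sup_{t\ge1}\sigma\lesssim\Lambda^{-p},\qquad\int_0^t\sigma^2\lesssim\min\big(\Gamma(t),\Lambda^{-p}\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:weights}, $\Gamma$ moves monotonically from $e^{-\Theta}$ to $(d+1)/H$, and
\[
1/\sigma\ge e^\Theta z^d+Ht/(d+1).
\]
Hence $\sigma\lesssim(1+Ht)^{-1}$, which gives the first estimate. Bounding the sum below by a weighted geometric mean gives $\sigma\lesssim\Lambda^{-p}t^{p-1}(1+t)^{pd}$. As $p(d+1)=\frac12$, the second estimate follows.

For the third, recall that $\sigma^2=\lambda\Gamma$. This gives the bound by $\Lambda^{-p}$, and also the bound by $\Gamma(t)$ if $\Gamma$ is non-decreasing. If $\Gamma$ is decreasing, then $\int_0^\infty\sigma^2\lesssim1/H\le\Gamma(t)$.
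\end{proof}

The next proposition holds for both kinds of interval $\mathcal I$ allowed in Section \ref{sec:gauge}.

\begin{prop}\label{prop:large}
There is $b_*$ such that, for all large $\Lambda$, the solution exists and is admissible on $\mathcal I$. Uniformly on $\mathcal I$, and for every $K$,
\begin{equation}\label{eq:largebounds}
\|v\|_\infty\lesssim\Lambda^{-p},\qquad\Gamma\,\|U\|_{H^K}\lesssim_K1 .
\end{equation}
If $\mathcal I=[0,\infty)$, then $b\to1$ uniformly on $\Sigma$ as $t\to\infty$.
\end{prop}

\begin{proof}
We make the bootstrap assumptions
\begin{equation}\label{eq:boot}
b_*^{-1}\le b\le b_*,\qquad\|v\|_{C^1}\le\eta,\qquad\Pi\le\Lambda^{p/2}.
\end{equation}
They hold strictly at $t=0$ if $b_*$ and $\Lambda$ are large, and they imply admissibility. Time integrals below are over an interval on which they hold. By Lemma \ref{lem:weights}, $\int\lambda\Pi\lesssim1$.

\emph{Step 1: bounds for $b$.} In this step constants are independent of $b_*$. By \eqref{eq:A}, the function $\varrho$ in \eqref{eq:b} satisfies
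\[
\int\|\varrho\|_\infty\,\dd t\lesssim\int(z^2+\lambda\Pi)\,\dd t\lesssim1 .
\]
Since $D_t\theta\ge-zd-\varrho$ and $\Theta\geq0$, the rapidity is bounded below for $t\le1$. For $t\ge1$ we have $\xi\le b_*\sigma\le1$ when $\Lambda$ is large. So $c_0\le\chi\le1$ throughout, with $c_0>0$ independent of $b_*$.

Let $b_\pm=b\exp(\pm\int_0^t\|\varrho\|_\infty)$. Then \eqref{eq:b} gives
\[
D_tb_+\ge H\sigma(c_0-b_+),\qquad D_tb_-\le H\sigma(1-b_-).
\]
Thus $b_+\ge\min(c_0,\min b(0))$ and $b_-\le\max(1,\max b(0))$. Hence $C^{-1}\le b\le C$. We fix $b_*=2C$, which improves the first assumption.

\emph{Step 2: integrability of $\mathfrak m$.} Let $h=\|H\sigma(1-\chi)+\varrho b\|_\infty$. Then $\int h\lesssim1$, because $1-\chi\lesssim\sigma^2$. Integrating \eqref{eq:b} along normal trajectories,
\begin{equation}\label{eq:duhamel}
\|b(t)-1\|_\infty\le e^{-\int_0^tH\sigma}\|b(0)-1\|_\infty+\int_0^te^{-\int_s^tH\sigma}h(s)\,\dd s .
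\end{equation}
Multiply by $H\sigma(t)$ and integrate in $t$. This gives
\[
\int H\sigma\|b-1\|_\infty\le\|b(0)-1\|_\infty+\int h\lesssim1 .
\]
Therefore $\int\mathfrak m\lesssim1$. Since $\Gamma$ is monotone, Proposition \ref{prop:tame} gives
\begin{equation}\label{eq:high}
\E_K(t)\lesssim_K\max\Big(1,\frac{\Gamma(0)}{\Gamma(t)}\Big)\le\frac1{\Gamma(t)}\le\Lambda .
\end{equation}

\emph{Step 3: interpolation.} At a spatial extremum of $v$ we have $\omega=1$, so $0\le\partial_tv=1-V\lesssim\sigma^2$ there. Hence $0\le v\lesssim\int_0^t\sigma^2$. By Lemma \ref{lem:weights},
\[
\|\phi\|_\infty\lesssim1,\qquad\|v\|_\infty\lesssim\Lambda^{-p}.
\]
The power of $\Lambda$ in \eqref{eq:high} does not depend on $K$. So \eqref{eq:interp}, with one sufficiently large $K$, gives
\[
\Pi\lesssim1+\|\phi\|_{C^2}+\|b-1\|_{C^1}\lesssim\Lambda^{p/4}.
\]
Likewise $\|v\|_{H^K}\lesssim\Gamma\E_K\lesssim1$ gives $\|v\|_{C^1}\lesssim\Lambda^{-p/2}$.

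For large $\Lambda$ all of \eqref{eq:boot} is now improved. By Remark \ref{rmk:local} the solution exists on $\mathcal I$, and \eqref{eq:high} holds there for every $K$. The last assertion follows from \eqref{eq:duhamel}, as $\int_0^\infty H\sigma=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}(1)]
Take $\mathcal I=[0,\infty)$, and fix $H$ and $\Theta$ with $\Lambda$ large. The solution is global and $\Pi$ is bounded. As $t\to\infty$ we have $b\to1$, $\chi\to1$ and $\Gamma\to1/R$. By \eqref{eq:devbound}, $\cosh\theta\,A\to R\,\Id$ and $\grad\theta\to0$ uniformly. After dilating back by $R$, this says that $\dev(t)\to0$.
\end{proof}

\section{The case of large data: non-convex hypersurfaces}\label{sec:nonconvex}

We keep the scaling of Section \ref{sec:convex} and assume $\kappa<0$. Put
\[
t_*=1/|\kappa|,\qquad t_1=t_*/2,\qquad\epsilon=(H+e^\Theta)^{-1}.
\]
Then $H\epsilon\le1$, and $\epsilon\to0$ as $\Lambda\to\infty$. The symbol $o(1)$ refers to this limit and is uniform in time. Proposition \ref{prop:large} applies on $\mathcal I=[0,t_1]$.

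From time $t_1$ on we parametrise the slices by the normal trajectories, starting from the graph parametrisation at $t_1$. Thus $D_t=\partial_t$. For an orthonormal frame $e_i$ of $\Sigma$, oriented so that $J$ below is positive, define
\begin{gather*}
\mathbf F=(e_1X,\dots,e_dX,n),\qquad J=\det\mathbf F,\\
\Dop h=J\grad h=(\cof\mathbf F)(e_1h,\dots,e_dh,0)^T .
\end{gather*}
The coefficients of the $\R^{d+1}$-valued operator $\Dop$ are \emph{polynomial} in $(\dd X,n)$, so they stay regular when $J\to0$.

Write $V=\cos\alpha$ with $\alpha\in(0,\pi)$, and let $\zeta=J^{-1}\sin\alpha$. Since $\partial_tJ=VJ\tr A$, the equations \eqref{eq:flow} become
\begin{equation}\label{eq:lagr}
\begin{aligned}
\partial_tX&=\cos\alpha\;n,&\partial_tn&=\zeta\,\Dop\alpha,\\
\partial_t\alpha&=\zeta\,\Dop\cdot n-H\sin^2\alpha,\qquad&\partial_t\zeta&=-H\zeta\sin\alpha\cos\alpha .
\end{aligned}
\end{equation}
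Put $\Psi=(n,\alpha,\zeta)$. We have $\tan(\alpha/2)=\xi/2$ and $\sigma(t_1)\approx\epsilon$. By \eqref{eq:largebounds}, at time $t_1$ the functions $v$ and $\xi=\sigma/b$ are bounded in every $H^K$ and tend to zero uniformly. By \eqref{eq:interp} they tend to zero in $C^\infty$. Hence, at time $t_1$,
\[
X\to x+t_1n_0\quad\text{and}\quad\Psi\to(n_0,0,0)\quad\text{in }C^\infty,\qquad\zeta\lesssim\epsilon .
\]

We make the bootstrap assumptions
\begin{equation}\label{eq:boot2}
t\le2t_*,\qquad\|\Psi(t)-\Psi(t_1)\|_{C^3}\le\epsilon^{1/4}.
\end{equation}
They give $\Psi=(n_0,0,0)+o(1)$ and $X=x+tn_0+o(1)$ in $C^3$. In particular $\zeta$ is decreasing. Using $\sin\alpha=\zeta J$ and \eqref{eq:lagr}, we get
\begin{equation}\label{eq:low}
\zeta+\alpha\lesssim\epsilon,\quad\|\partial_t\Psi\|_\infty\lesssim\epsilon,\quad\|\partial_t\Psi\|_{C^1}\lesssim1,\quad\|\partial_tn\|_{C^1}=o(1).
\end{equation}

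\subsection{The Riccati equation}

Let $-\Omega(t)$ be the least principal curvature of $\Sigma_t$. The function $\Omega$ is locally Lipschitz, and differential inequalities involving it are understood almost everywhere.

\begin{lem}\label{lem:riccati}
Under \eqref{eq:boot2}, for small $\epsilon$,
\begin{equation}\label{eq:riccati}
\Omega\geq 1/t_*,\qquad\Omega'=(1+o(1))\Omega^2,\qquad1/\Omega(t)=t_*-t+o(1).
\end{equation}
Moreover, for each component $h$ of $\Psi$,
\begin{equation}\label{eq:gradbounds}
|\grad h|\lesssim\Omega,\qquad|\nabla\grad h|+|\partial_t\grad h|\lesssim\Omega^2 .
\end{equation}
\end{lem}

\begin{proof}
View $A$ as acting on $n^\perp$. Then
\[
(\Id-tA)\,\dd X=\dd X-t\,\dd n=\dd x+o(1).
\]
So $\Id-tA$ is invertible, and $|(\dd X)^{-1}|\lesssim1+|A|$. At time $t_1$ the principal curvatures are those of the parallel hypersurface, up to $o(1)$. Thus $\Id-t_1A>0$ and $\Omega(t_1)=2/t_*+o(1)$. By continuity $\Id-tA$ remains positive, so all principal curvatures are less than $1/t_1$. As long as $\Omega\ge1/t_*$, it follows that
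\[
|A|+|\mathbf F^{-1}|\lesssim\Omega .
\]

The shape operator, pulled back to $\Sigma$, evolves by $\partial_tA=-VA^2-\Hess V$. Since $\grad V=-\partial_tn$, we have
\[
|\Hess V|\lesssim\|\partial_tn\|_{C^1}\,|(\dd X)^{-1}|=o(1)\,\Omega .
\]
Evaluating at a point and a principal direction where the least curvature is attained gives $\Omega'=(1+o(1))\Omega^2$. Hence $\Omega$ increases, the condition $\Omega\ge1/t_*$ persists, and integration gives \eqref{eq:riccati}.

Finally, $\grad h=\mathbf F^{-T}(e_1h,\dots,e_dh,0)^T$. The first space and time derivatives of $\mathbf F$ and $\dd h$ are bounded, which proves \eqref{eq:gradbounds}.
\end{proof}

\subsection{Higher order energies}

\begin{lem}\label{lem:singular}
There is $C_0$, independent of $K$, such that under \eqref{eq:boot2}
\[
\|X\|_{H^K}+\|\Psi\|_{H^K}\lesssim_K\Omega^{2C_0}\qquad\text{for every }K\geq 2 .
\]
\end{lem}

\begin{proof}
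Fix finitely many vector fields which span each tangent space of $\Sigma$. Let $Z$ be a product of at most $K$ of them, and write $\dot h=Zh$. In this proof $C$ is independent of $K$. We denote by $\Rem_1$ and $\Rem_2$ any terms with
\begin{align*}
\|\Rem_1\|_{L^2}&\le C_K\big(1+\|X\|_{H^K}+\|\Psi\|_{H^{K-1}}\big),\\
\|\Rem_2\|_{L^2}&\le C_K\big(1+\|X\|_{H^K}+\|\Psi\|_{H^K}\big).
\end{align*}
If $\|Y\|_{C^1}\lesssim1$ and $F$ is smooth, then
\begin{equation}\label{eq:paralin}
\|ZF(x,Y)-\partial_YF\cdot ZY\|_{L^2}\lesssim_K1+\|Y\|_{H^{K-1}} .
\end{equation}
To see this, use the chain rule for one vector field and the commutator estimate for the others.

We need the variations of $J$ and $\Dop$ with respect to $X$, at fixed $n$. From $\cof\mathbf F=J\mathbf F^{-T}$, in the direction $\dot X$ they are
\begin{equation}\label{eq:variation}
\delta J=\Dop\cdot\dot X,\qquad(\delta\Dop)h=(\Dop\cdot\dot X)\grad h-\sum_{l=1}^{d+1}(\grad h)_l\,\Dop\dot X_l .
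\end{equation}
Apply \eqref{eq:paralin} with $Y=(\dd X,\Psi)$ to the identity $\zeta J=\sin\alpha$ and to the equation for $X$. This gives
\begin{equation}\label{eq:divX}
|\zeta\,\Dop\cdot\dot X|+|\partial_t\dot X|\le C|\dot\Psi|+|\Rem_1| .
\end{equation}

For a component $h$ of $(n,\alpha)$, introduce the good unknown
\[
h^\sharp=\dot h-\dot X\cdot\grad h .
\]
The expression $\zeta\Dop h$ is polynomial in $Y=(\dd X,\Psi,\dd\Psi)$. So \eqref{eq:paralin} and \eqref{eq:variation} give
\[
Z(\zeta\Dop h)=\zeta\Dop h^\sharp+\zeta\sum_l\dot X_l\,\Dop(\grad h)_l+\zeta(\Dop\cdot\dot X)\grad h+\Rem_2 .
\]
We also have
\[
\partial_th^\sharp=\partial_t\dot h-\partial_t\dot X\cdot\grad h-\dot X\cdot\partial_t\grad h .
\]
Since $H(\alpha+\zeta)\lesssim1$, the product estimate shows that $Z(H\sin^2\alpha)$ and $Z(H\zeta\sin\alpha\cos\alpha)$ are of type $\Rem_2$. Combining these facts with \eqref{eq:lagr}, \eqref{eq:gradbounds} and \eqref{eq:divX}, we obtain
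\begin{multline}\label{eq:goodsystem}
|\partial_tn^\sharp-\zeta\Dop\alpha^\sharp|+|\partial_t\alpha^\sharp-\zeta\Dop\cdot n^\sharp|+|\partial_t\dot\zeta|\\
\le C\Omega\big(|\dot\Psi|+\Omega|\dot X|\big)+\Omega|\Rem_1|+|\Rem_2| .
\end{multline}

Now define
\[
\E^2=\Omega^2+\sum_Z\int_\Sigma|n^\sharp|^2+|\alpha^\sharp|^2+|\dot\zeta|^2+\Omega^2|\dot X|^2 .
\]
By \eqref{eq:gradbounds}, the integrand is comparable to $|\dot\Psi|^2+\Omega^2|\dot X|^2$, with constants independent of $K$. In the derivative of $\E^2$, the principal terms of \eqref{eq:goodsystem} combine to $2\sum_Z\int\zeta\,\Dop\cdot(\alpha^\sharp n^\sharp)$. This is at most $C\E^2$, since the coefficients of $\zeta\Dop$ are bounded in $C^1$. Using also \eqref{eq:divX} and $\Omega'\le2\Omega^2$, we find
\[
\E'\le C\Omega\E+C_K\Omega\big(1+\|X\|_{H^K}+\|\Psi\|_{H^{K-1}}\big)+C_K\E .
\]
Here $\Omega(1+\|X\|_{H^K})\lesssim_K\E$. As $\Psi$ is bounded, interpolation gives $C_K\|\Psi\|_{H^{K-1}}\le\E+C_K'$. Hence, with a new $C_K$,
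\[
\E'\le(C_0\Omega+C_K)\,\E ,
\]
where $C_0$ is independent of $K$. Finally $\Omega\le2\Omega'/\Omega$ by \eqref{eq:riccati}, and $\E(t_1)\lesssim_K1$. Gronwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}(2)}

By \eqref{eq:lagr}, \eqref{eq:low} and Lemma \ref{lem:singular},
\[
\|\partial_t\Psi\|_\infty\lesssim\epsilon,\qquad\|\partial_t\Psi\|_{H^{K-1}}\lesssim_K\Omega^{2C_0}.
\]
Choose one $K$ so large that \eqref{eq:interp} gives $\|\partial_t\Psi\|_{C^3}\lesssim\epsilon^{1/2}\Omega^{1/2}$. By \eqref{eq:riccati},
\[
\int\Omega^{1/2}\,\dd t\le2\int\Omega^{-3/2}\Omega'\,\dd t\lesssim1 .
\]
Thus $\|\Psi(t)-\Psi(t_1)\|_{C^3}\lesssim\epsilon^{1/2}$. Also \eqref{eq:riccati} forces $t\le t_*+o(1)$. For small $\epsilon$ both assumptions in \eqref{eq:boot2} are improved. They therefore hold up to the life span $T$ of the rescaled solution, and $T\le t_*+o(1)$.

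Suppose that the increasing function $\Omega$ stayed bounded as $t\nearrow T$. By Lemma \ref{lem:singular} and \eqref{eq:lagr}, $(X,\Psi)$ would converge smoothly. The limit $X$ would be an immersion, because $|\mathbf F^{-1}|\lesssim\Omega$. As $\partial_t\log\zeta$ is bounded, $\sech\theta=\zeta J$ would have a positive limit. By Remark \ref{rmk:local} the solution would extend past $T$, a contradiction.

Hence $\Omega\to\infty$ as $t\nearrow T$, and \eqref{eq:riccati} gives $T=t_*+o(1)$. Dilating back by $R$ finishes the proof. \qed

\section{Discussion and open problems}

Theorems \ref{thm:stable} and \ref{thm:scatter} describe the asymptotically de Sitter solutions completely near infinity. Theorem \ref{thm:large} determines which large data lead to them, apart from a nowhere dense set of shapes. We have not classified all future global solutions, and two problems in particular are left open here.
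\begin{itemize}
\item When $\kappa=0$ the parallel hypersurfaces of $\Sigma$ never focus, but $\hat L$ degenerates as $t\to\infty$. Neither Section \ref{sec:convex} nor Section \ref{sec:nonconvex} applies. We expect the outcome to depend on $\theta_0$.
\item The constant $\epsilon_d$ comes from the energy estimate and is small. One may ask whether a future global solution is asymptotically de Sitter as soon as $\dev$ is bounded and $\cosh\theta\,A$ is uniformly positive.
\end{itemize}

\end{document}
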